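\documentclass[a4paper,11pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Ch}{\mathsf{Ch}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\BE}{BE}

\begin{document}
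\title{A short proof of the Bakry-\'Emery condition\\ on almost smooth metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Honda's theorem that an almost smooth compact metric measure space satisfies the Bakry-\'Emery condition, provided that the Ricci curvature of the smooth part is bounded below, the Sobolev space embeds compactly in $L^2$, and the eigenfunctions have bounded gradients. Earlier proofs first establish second order Sobolev regularity across the singular set. We do without this step. The only cut-off error containing second derivatives is the cross term of a square, and once the square is completed, Fatou's lemma finishes the argument. The proof also applies when the local dimension is not constant.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a compact metric space $(X,\dist)$ carrying a finite Borel measure $\meas$ of full support. The \textit{Bakry-\'Emery condition} $\BE(K,N)$, which goes back to \cite{BE}, expresses the bounds `Ricci curvature $\ge K$' and `dimension $\le N$' through a weak form of Bochner's inequality
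\begin{equation}\label{eq:intro}
\frac12\Delta|\nabla f|^2\ge\frac{(\Delta f)^2}{N}+\langle\nabla\Delta f,\nabla f\rangle+K|\nabla f|^2
\end{equation}
(Definition \ref{def:be}). Together with the Sobolev to Lipschitz property, it characterizes $\RCD$ spaces; see \cite{AGS15} by Ambrosio-Gigli-Savar\'e and \cite{EKS} by Erbar-Kuwada-Sturm.

Suppose that $X$ is \textit{almost smooth}, which means that an open set $\Omega\subset X$ is a Riemannian manifold and that its complement has zero capacity (Definition \ref{def:as}). If $\Ric\ge K$ on $\Omega$ and $N\ge\dim\Omega$, then \eqref{eq:intro} holds pointwise there, and the question is whether it extends across $X\setminus\Omega$. Honda proved in \cite[Theorem 3.7]{Honda} that it does, provided that $H^{1,2}$ embeds compactly in $L^2$ and that the eigenfunctions have bounded gradients. Bertrand-Ketterer-Mondello-Richard treated stratified spaces at the same time in \cite{BKMR}, also by means of eigenfunctions. Honda's criterion has since been applied to singular Riemannian and K\"ahler metrics, for instance in \cite{DWWW}, \cite{Sz} and \cite{GSS}.

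The proof in \cite{Honda} reduces the problem to a finite sum $f$ of eigenfunctions, and then takes three steps:
\begin{enumerate}
\item[(a)] test \eqref{eq:intro}, with its Hessian term, against cut-off functions to get $|\Hess f|\in L^2$;
\item[(b)] deduce that $|\nabla f|^2\in H^{1,2}(X,\dist,\meas)$;
\item[(c)] test again, now against a test function $\varphi$ times a cut-off function, and use (a) and (b) to remove the cut-off.
\end{enumerate}
Sz\'ekelyhidi showed in \cite[Corollary 8]{Sz} that (a) also follows from the usual zero capacity condition, by squaring the cut-off functions and applying Young's inequality; he keeps (b) and (c). Honda-Sun \cite{HS} build on these two arguments to handle noncompact weighted spaces. A preliminary Hessian estimate followed by a second test is also the scheme of the recent related arguments in \cite[Section 6]{FGSW} and \cite[Lemma 7.6]{LW}.

The purpose of this note is to prove Honda's theorem (Theorem \ref{thm:main}) without (a) and (b). Those steps serve to control a term of the form $\langle\nabla\eta^2,\nabla|\nabla f|^2\rangle$, where $\eta$ is a cut-off function. We do not estimate this term. It is the cross term of $|\nabla(\eta\di f)|^2$, and therefore Bochner's formula gives
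\begin{equation}\label{eq:introkey}
\frac12\dive\big(\eta^2\nabla|\nabla f|^2\big)+|\nabla\eta|^2|\nabla f|^2\ge|\nabla(\eta\di f)|^2+\eta^2\big(\langle\nabla\Delta f,\nabla f\rangle+K|\nabla f|^2\big).
\end{equation}
Integrated against $\varphi$, the left hand side involves only first derivatives of $f$ and $\eta$. The square on the right has the sign required for Fatou's lemma. Thus a single limit $\eta\to1$ yields the weak Bochner inequality.

We use no intermediate result of \cite{Honda}. In particular, we identify the Sobolev space of $X$ directly from its definition (Proposition \ref{prop:sob}), whereas \cite[Remark 3.2 and Proposition 3.3]{Honda} rely on Cheeger's differentiability theory and on the density of Lipschitz functions in Hilbertian Sobolev spaces. Apart from the basic properties of relaxed slopes, we need only textbook facts: Rademacher's theorem, Bochner's formula, interior elliptic regularity, and the spectral theorem for compact operators.

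Several ingredients are borrowed. The reduction to eigenfunctions and the cutting off of Lipschitz functions come from \cite{Honda}, and the use of $\eta^2$ in this problem comes from \cite{Sz}. The algebra behind \eqref{eq:introkey} is that of the IMS localization formula \cite[Section 3.1]{CFKS}, and the averaging in Proposition \ref{prop:sob} is a discrete form of the logarithmic cut-off trick. Our contribution is to keep the square and the test function in the same inequality, which makes the regularity steps unnecessary.

Section 2 fixes the definitions. Section 3 contains the proof, first in constant dimension and then in general.

\section{Sobolev spaces and the $\BE$ condition}

Throughout, $(X,\dist)$ is a compact metric space and $\meas$ is a finite Borel measure with $\supp\meas=X$. We abbreviate $L^p=L^p(X,\meas)$. Let $\mathrm{LIP}(X,\dist)$ be the space of Lipschitz functions, and let
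$$
\Lip f(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\dist(x,y)}
$$
be the slope. The \textit{Cheeger energy} of $f\in L^2$ is
$$
\Ch(f):=\inf\Big\{\liminf_{j\to\infty}\frac12\int_X(\Lip f_j)^2\di\meas:\ f_j\in\mathrm{LIP}(X,\dist),\ f_j\to f\text{ in }L^2\Big\}.
$$
We put $H^{1,2}=H^{1,2}(X,\dist,\meas):=\{\Ch<\infty\}$, with squared norm $\|f\|_{L^2}^2+2\Ch(f)$.

A function $G\in L^2$ is a \textit{relaxed slope} of $f$ if there are Lipschitz functions $f_j\to f$ in $L^2$ whose slopes converge weakly in $L^2$ to a function which is at most $G$. By \cite[Section 4.1]{AGS14}, every $f\in H^{1,2}$ has a unique relaxed slope $|\nabla f|_*$ of least $L^2$-norm, and
\begin{equation}\label{eq:relax}
2\Ch(f)=\int_X|\nabla f|_*^2\di\meas.
\end{equation}

The space is \textit{infinitesimally Hilbertian} if $\Ch$ is a quadratic form. In that case we write $\Gamma(f,v):=\frac14\big(|\nabla(f+v)|_*^2-|\nabla(f-v)|_*^2\big)$. The domain $D(\Delta)$ consists of those $f\in H^{1,2}$ for which there is a function $\Delta f\in L^2$ with
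$$
\int_X\Gamma(f,v)\di\meas=-\int_Xv\Delta f\di\meas\qquad\forall v\in H^{1,2}.
$$
An \textit{eigenfunction} is a nonzero $e\in D(\Delta)$ with $-\Delta e=\lambda e$ for some $\lambda\ge0$.

\begin{definition}[$\BE$ condition]\label{def:be}
Let $K\in\mathbb R$ and $N\in[1,\infty]$. An infinitesimally Hilbertian space $(X,\dist,\meas)$ satisfies $\BE(K,N)$ if
\begin{equation}\label{eq:be}
\frac12\int_X\Gamma(f,f)\Delta\varphi\di\meas\ge\int_X\varphi\Big(\frac{(\Delta f)^2}{N}+\Gamma(\Delta f,f)+K\Gamma(f,f)\Big)\di\meas
\end{equation}
whenever $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$, and $0\le\varphi\in D(\Delta)$ with $\varphi,\Delta\varphi\in L^\infty$.
\end{definition}

\section{Almost smooth metric measure spaces}

\subsection{Constant dimension}

The following is \cite[Definition 3.1]{Honda}. As in that paper, we identify the smooth part with the manifold to which it is locally isometric.

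\begin{definition}[Almost smooth space]\label{def:as}
We call $(X,\dist,\meas)$ an \textit{$n$-dimensional almost smooth compact metric measure space} if there is an open set $\Omega\subset X$ with the following properties.
\begin{enumerate}
\item (Smoothness) $\Omega$ is an $n$-dimensional manifold without boundary, possibly disconnected, with a possibly incomplete Riemannian metric $g$, and $\dist=\dist_g$ in a neighborhood of each point of $\Omega$.
\item (Measure) On $\Omega$, $\meas$ is the $n$-dimensional Hausdorff measure, that is, the volume measure of $g$.
\item (Zero capacity) $\meas(X\setminus\Omega)=0$, and there are $\chi_i\in C_c^\infty(\Omega)$ with $0\le\chi_i\le1$ such that $\chi_i=1$ on any given compact subset of $\Omega$ for all large $i$, and
\begin{equation}\label{eq:cap}
C_0:=\sup_i\int_\Omega|\Delta\chi_i|\di\meas<\infty.
\end{equation}
\end{enumerate}
\end{definition}

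The symbols $\nabla$, $\langle\cdot,\cdot\rangle$, $\dive$, $\Hess$ and $\Ric$ refer to $g$, as does $\Delta$ in \eqref{eq:cap}. Let $W$ be the closure of $C_c^\infty(\Omega)$ in the Riemannian Sobolev space $W^{1,2}(\Omega,g)$. It is a Hilbert space, contained in $L^2$ because $\meas(X\setminus\Omega)=0$.

\begin{proposition}\label{prop:sob}
In the setting of Definition \ref{def:as}, the following hold.
\begin{enumerate}
\item There are $\eta_k\in C_c^\infty(\Omega)$ with $0\le\eta_k\le1$ such that $\eta_k=1$ on any given compact subset of $\Omega$ for all large $k$, and $\|\nabla\eta_k\|_{L^2}\to0$.
\item $H^{1,2}=W$, and $|\nabla f|_*=|\nabla f|$ $\meas$-a.e.\ for every $f\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Pass to a subsequence such that $\chi_j=1$ on $\supp\chi_i$ whenever $i<j$. Then $\chi_j$ attains its maximum at every point of $\supp\chi_i$, so $\langle\nabla\chi_i,\nabla\chi_j\rangle\equiv0$. The averages $\eta_k:=\frac1k\sum_{i=k+1}^{2k}\chi_i$ have the required properties, since
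$$
\int_\Omega|\nabla\eta_k|^2\di\meas=\frac1{k^2}\sum_{i=k+1}^{2k}\int_\Omega|\nabla\chi_i|^2\di\meas=-\frac1{k^2}\sum_{i=k+1}^{2k}\int_\Omega\chi_i\Delta\chi_i\di\meas\le\frac{C_0}{k}.
$$

(2) A function in $C_c^\infty(\Omega)$, extended by zero, is locally Lipschitz on the compact space $X$, hence Lipschitz. If $f\in\mathrm{LIP}(X,\dist)$, then $\Lip f=|\nabla f|$ a.e.\ by Rademacher's theorem on $\Omega$. Moreover $\eta_kf\in W$ by mollification, $\eta_kf\to f$ in $L^2$, and
$$
\|\nabla(f-\eta_kf)\|_{L^2}\le\|(1-\eta_k)\nabla f\|_{L^2}+\|f\|_{L^\infty}\|\nabla\eta_k\|_{L^2}\to0.
$$
Thus $C_c^\infty(\Omega)\subset\mathrm{LIP}(X,\dist)\subset W$.

Let $f\in H^{1,2}$, and choose Lipschitz functions $f_j\to f$ in $L^2$ with $\|\nabla f_j\|_{L^2}^2\to2\Ch(f)$. They are bounded in $W$, so weak compactness gives $f\in W$ and $\|\nabla f\|_{L^2}^2\le2\Ch(f)$. Conversely, let $f\in W$, and choose $f_j\in C_c^\infty(\Omega)$ converging to $f$ in $W$. Then $\Lip f_j\to|\nabla f|$ in $L^2$. Hence $f\in H^{1,2}$, and $|\nabla f|$ is a relaxed slope of $f$. Its squared norm is at most $2\Ch(f)$, so it is the minimal one by \eqref{eq:relax}.
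\end{proof}

Consequently $X$ is infinitesimally Hilbertian and $\Gamma(f,v)=\langle\nabla f,\nabla v\rangle$. Testing against $C_c^\infty(\Omega)$ shows that, for $f\in D(\Delta)$, the function $\Delta f$ is the distributional Laplace-Beltrami operator of $g$ applied to $f$. In particular, eigenfunctions are smooth on $\Omega$ by elliptic regularity.

\begin{definition}[$L^2$-strong compactness]
The \textit{$L^2$-strong compactness condition} is the requirement that the inclusion $H^{1,2}\hookrightarrow L^2$ be compact.
\end{definition}

We can now state and prove \cite[Theorem 3.7]{Honda}, where our constant $K$ is written as $K(n-1)$.

\begin{theorem}[From $\Ric\ge K$ on $\Omega$ to $\BE(K,n)$]\label{thm:main}
Let $(X,\dist,\meas)$ be an $n$-dimensional almost smooth compact metric measure space with the $L^2$-strong compactness condition, and let $K\in\mathbb R$. If $\Ric\ge Kg$ on $\Omega$ and $|\nabla e|\in L^\infty$ for every eigenfunction $e$, then $(X,\dist,\meas)$ satisfies $\BE(K,n)$.
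\end{theorem}

\begin{proof}
Fix $\varphi$ as in Definition \ref{def:be}. First let $f$ be a finite linear combination of eigenfunctions, and put
$$
u:=\frac12|\nabla f|^2,\qquad h:=\langle\nabla\Delta f,\nabla f\rangle+K|\nabla f|^2.
$$
Both functions are smooth and bounded on $\Omega$, and Bochner's formula gives $\Delta u\ge|\Hess f|^2+h$ there.

Let $\eta\in C_c^\infty(\Omega)$. Since $\nabla(\eta\di f)=\eta\Hess f+\di\eta\otimes\di f$ and $\di u=\Hess f(\,\cdot\,,\nabla f)$, we have
$$
|\nabla(\eta\di f)|^2=\eta^2|\Hess f|^2+\langle\nabla\eta^2,\nabla u\rangle+2u|\nabla\eta|^2.
$$
As $\dive(\eta^2\nabla u)=\eta^2\Delta u+\langle\nabla\eta^2,\nabla u\rangle$, it follows that
\begin{equation}\label{eq:key}
|\nabla(\eta\di f)|^2+\eta^2h\le\dive(\eta^2\nabla u)+2u|\nabla\eta|^2.
\end{equation}
Multiply \eqref{eq:key} by $\varphi$ and integrate by parts. Using $\eta^2\nabla u=\nabla(\eta^2u)-2\eta u\nabla\eta$, and the definition of $\Delta\varphi$ tested against $\eta^2u\in C_c^\infty(\Omega)$, we obtain
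\begin{equation}\label{eq:int}
\begin{split}
\int_\Omega\varphi\big(|\nabla(\eta\di f)|^2+\eta^2h\big)\di\meas
&\le\int_\Omega\eta^2u\Delta\varphi\di\meas\\
&\quad+2\int_\Omega u\big(\eta\langle\nabla\eta,\nabla\varphi\rangle+\varphi|\nabla\eta|^2\big)\di\meas.
\end{split}
\end{equation}

Now take $\eta=\eta_k$ from Proposition \ref{prop:sob}. The last integral in \eqref{eq:int} has absolute value at most
$$
\|u\|_{L^\infty}\big(\|\nabla\eta_k\|_{L^2}\|\nabla\varphi\|_{L^2}+\|\varphi\|_{L^\infty}\|\nabla\eta_k\|_{L^2}^2\big)\to0.
$$
Near any given point of $\Omega$ we have $\eta_k=1$, hence $\nabla(\eta_k\di f)=\Hess f$, for all large $k$. Fatou's lemma for the square and dominated convergence for the other two terms give
\begin{equation}\label{eq:hess}
\int_\Omega\varphi\big(|\Hess f|^2+h\big)\di\meas\le\int_\Omega u\Delta\varphi\di\meas.
\end{equation}
Since $|\Hess f|^2\ge(\Delta f)^2/n$, this proves \eqref{eq:be} for $f$, with $N=n$.

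It remains to approximate a general $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$. The operator $(1-\Delta)^{-1}$ maps $L^2$ boundedly into $H^{1,2}$. On $L^2$ it is therefore compact, as well as self-adjoint and injective. By the spectral theorem, $L^2$ has an orthonormal basis $\{e_i\}$ with $-\Delta e_i=\lambda_ie_i$. Let $P_j$ be the orthogonal projection of $L^2$ onto the span of $e_1,\dots,e_j$. The identity
$$
(v,e_i)_{H^{1,2}}=(1+\lambda_i)(v,e_i)_{L^2}\qquad\forall v\in H^{1,2}
$$
shows that $\{e_i\}$ is also a complete orthogonal system in $H^{1,2}$, with the same projections $P_j$. Hence $P_jf\to f$ and $\Delta P_jf=P_j\Delta f\to\Delta f$ in $H^{1,2}$. Because $\varphi$ and $\Delta\varphi$ are bounded, \eqref{eq:be} passes to the limit from $P_jf$ to $f$.
\end{proof}

\begin{remark}
The proof gives slightly more than the statement.
\begin{enumerate}
\item The Hessian estimate (a) of the introduction is now a consequence: take $\varphi=1$ in \eqref{eq:hess}.
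\item Condition \eqref{eq:cap} was used only to obtain Proposition \ref{prop:sob} (1), which is the usual zero capacity condition adopted in \cite[Definition 5]{Sz}. So the same proof covers that version of the theorem, and the averaging is then unnecessary.
\item Compactness was used only to produce the basis $\{e_i\}$. It is enough to assume that $L^2$ has some orthonormal basis of eigenfunctions with bounded gradients, whether or not the spectrum is discrete.
\end{enumerate}
\end{remark}

\subsection{Nonconstant dimension}

We finish with the second form of the theorem, given in \cite[Section 3.2]{Honda}.

\begin{definition}[Generalized almost smooth space]
A \textit{generalized almost smooth compact metric measure space} is defined as in Definition \ref{def:as}, except that the dimension $n(p)$ of $\Omega$ at $p$ may depend on the component containing $p$. On each component, $\meas$ is the Riemannian volume measure.
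\end{definition}

\begin{theorem}[From $\Ric\ge K$ on $\Omega$ to $\BE(K,N)$]\label{thm:gen}
Let $(X,\dist,\meas)$ be a generalized almost smooth compact metric measure space with the $L^2$-strong compactness condition. If $\Ric\ge Kg$ on $\Omega$ and every eigenfunction has bounded gradient, then $(X,\dist,\meas)$ satisfies $\BE(K,N)$ with $N:=\sup_{p\in\Omega}n(p)$.
\end{theorem}

\begin{proof}
In the proofs of Proposition \ref{prop:sob} and Theorem \ref{thm:main}, the dimension enters only through the trace inequality after \eqref{eq:hess}. At $p\in\Omega$ this now reads $|\Hess f|^2\ge(\Delta f)^2/n(p)\ge(\Delta f)^2/N$.
\end{proof}

\begin{example}[Honda's glued space]
Let $M_1,M_2$ be closed connected Riemannian manifolds of dimensions $n_1,n_2\ge2$, with Ricci curvature at least $K$. Glue them at one point $p$, and give the resulting space $X$ the length distance and the sum of the volume measures. Put $\Omega:=X\setminus\{p\}$.

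Choose a smooth $\psi:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For large $i$, the function $\chi_i:=\psi(i\,\dist(p,\cdot))$ is smooth on $\Omega$. Its Laplacian is $O(i^2)$ and is supported in a set of measure $O(i^{-2})$, so \eqref{eq:cap} holds. Applying Proposition \ref{prop:sob} to $X$, and to each $M_j$ with smooth part $M_j\setminus\{p\}$, gives
$$
H^{1,2}(X)=H^{1,2}(M_1)\oplus H^{1,2}(M_2).
$$
Rellich's theorem then yields $L^2$-strong compactness. An eigenfunction of $X$ solves the eigenvalue equation weakly on each closed manifold $M_j$, so its gradient is bounded. By Theorem \ref{thm:gen}, $X$ satisfies $\BE(K,\max\{n_1,n_2\})$. On the other hand, $1_{M_1}\in H^{1,2}(X)$ has zero gradient and no continuous representative. Thus the Sobolev to Lipschitz property fails, and $X$ is not an $\RCD$ space.
\end{example}

\begin{thebibliography}{DWWW24}

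\bibitem[AGS14]{AGS14}
\textsc{L. Ambrosio, N. Gigli, G. Savar\'e}:
\textit{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below.}
Invent. Math. \textbf{195} (2014), 289--391.

\bibitem[AGS15]{AGS15}
\textsc{L. Ambrosio, N. Gigli, G. Savar\'e}:
\textit{Bakry-\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds.}
Ann. Probab. \textbf{43} (2015), 339--404.

\bibitem[BE85]{BE}
\textsc{D. Bakry, M. \'Emery}:
\textit{Diffusions hypercontractives.}
S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. \textbf{1123}, Springer, 1985, 177--206.

\bibitem[BKMR21]{BKMR}
\textsc{J. Bertrand, C. Ketterer, I. Mondello, T. Richard}:
\textit{Stratified spaces and synthetic Ricci curvature bounds.}
Ann. Inst. Fourier \textbf{71} (2021), 123--173. ArXiv:1804.08870.

\bibitem[CFKS87]{CFKS}
\textsc{H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon}:
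\textit{Schr\"odinger operators with application to quantum mechanics and global geometry.}
Springer, 1987.

\bibitem[DWWW24]{DWWW}
\textsc{X. Dai, C. Wang, L. Wang, G. Wei}:
\textit{Singular metrics with nonnegative scalar curvature and RCD.}
ArXiv:2412.09185.

\bibitem[EKS15]{EKS}
\textsc{M. Erbar, K. Kuwada, K.-T. Sturm}:
\textit{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces.}
Invent. Math. \textbf{201} (2015), 993--1071.

\bibitem[FGSW26]{FGSW}
\textsc{X. Fu, B. Guo, J. Song, J. Wang}:
\textit{Fundamental groups of Calabi-Yau spaces.}
ArXiv:2610.09269.

\bibitem[GSS26]{GSS}
\textsc{B. Guo, J. Song, J. Sturm}:
\textit{Ricci entropy, RCD structures and K\"ahler spaces.}
ArXiv:2609.28986.

\bibitem[H18]{Honda}
\textsc{S. Honda}:
\textit{Bakry-\'Emery conditions on almost smooth metric measure spaces.}
Anal. Geom. Metr. Spaces \textbf{6} (2018), 129--145. ArXiv:1804.07043.

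\bibitem[HS25]{HS}
\textsc{S. Honda, S. Sun}:
\textit{From almost smooth spaces to RCD spaces.}
ArXiv:2502.20998.

\bibitem[LW26]{LW}
\textsc{Y. Li, B. Wang}:
\textit{On the tangent flows of noncollapsed Ricci flow limit spaces.}
ArXiv:2610.05204.

\bibitem[Sz24]{Sz}
\textsc{G. Sz\'ekelyhidi}:
\textit{Singular K\"ahler-Einstein metrics and RCD spaces.}
ArXiv:2408.10747.

\end{thebibliography}
\end{document}
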